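\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{tikz}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Sharpness of the Hersch--Payne--Schiffer inequalities]
{A short proof of the sharpness of the Hersch--Payne--Schiffer inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girouard and Polterovich showed that the Hersch--Payne--Schiffer bounds for the Steklov eigenvalue $\sigma_n$ and for the product $\sigma_n\sigma_{n+1}$ are approached by a chain of $n$ slightly overlapping disks. We obtain their theorem, with explicit error terms, from the Cauchy--Schwarz inequality along the radii of the disks. No result on spectral convergence is needed. Independently, we give a short proof of the known fact that the bound for $\sigma_n$ is not attained when $n\ge2$.
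\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Steklov eigenvalue problem}
Consider a bounded simply-connected Lipschitz domain $\Omega\subset\R^2=\mathbb C$, with a boundary density $0\le\rho\in L^\infty(\partial\Omega)$ of mass $M(\Omega)=\int_{\partial\Omega}\rho\,ds>0$. For real $u,w\in H^1(\Omega)$ put
$$
\E(u,w)=\int_\Omega\nabla u\cdot\nabla w\,dz,\qquad
\langle u,w\rangle=\int_{\partial\Omega}uw\,\rho\,ds,
$$
where $dz$ is the area element, and write $\E(u)=\E(u,u)$, $\|u\|^2=\langle u,u\rangle$. The {\it Steklov problem} asks for harmonic functions with $\partial_\nu u=\sigma\rho u$ on $\partial\Omega$. In weak form,
\begin{equation}\label{weak}
\E(u,w)=\sigma\langle u,w\rangle\quad\text{for all }w\in H^1(\Omega).
\end{equation}
We denote its eigenvalues by $0=\sigma_0<\sigma_1\le\sigma_2\le\dots$ and choose corresponding pairwise orthogonal eigenfunctions $\phi_0=1,\phi_1,\phi_2,\dots$. The min--max principle (see \cite{Bandle}) states that
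\begin{equation}\label{minmax}
\sigma_k(\Omega)=\min_{\substack{E\subset H^1(\Omega)\\ \dim E=k+1}}\ \sup_{0\ne u\in E}\frac{\E(u)}{\|u\|^2}.
\end{equation}

On the unit disk $\D$,
\begin{equation}\label{disk}
\int_{\partial\D}u^2\,ds\le\int_\D|\nabla u|^2\,dz
\qquad\text{whenever}\quad\int_{\partial\D}u\,ds=0.
\end{equation}
Indeed, if $a_k,b_k$ are the Fourier coefficients of $u|_{\partial\D}$, the left side is $\pi\sum_{k\ge1}(a_k^2+b_k^2)$. The right side is at least the energy of the harmonic extension, which is $\pi\sum_{k\ge1}k(a_k^2+b_k^2)$.

\subsection{Upper bounds on Steklov eigenvalues}
Weinstock \cite{Weinstock} found that $\sigma_1(\Omega)M(\Omega)\le2\pi$. Two decades later, Hersch, Payne and Schiffer \cite{HPS} extended this to all $n\ge1$:
\begin{equation}\label{hps}
\sigma_n(\Omega)\,M(\Omega)\le2\pi n,\qquad
\sigma_n(\Omega)\,\sigma_{n+1}(\Omega)\,M(\Omega)^2\le4\pi^2n^2.
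\end{equation}
For $n=1$, a disk with constant density gives equality in both. Girouard and Polterovich \cite{GP} discovered that the constants are also optimal for every $n\ge2$. Our purpose is to give an elementary proof of their theorem.

\subsection{Main results}
We use the domains of \cite{GP}. For $n\ge2$ and $0<\varepsilon<\frac1{10}$, let
\begin{equation}\label{chain}
\Omega_\varepsilon=\bigcup_{j=1}^n\{|z-2j|<1+\varepsilon\},\qquad\rho\equiv1.
\end{equation}
Only consecutive disks meet, and their boundaries cross transversally. Hence $\Omega_\varepsilon$ is a bounded simply-connected Lipschitz domain. As $\varepsilon\to0+$, it degenerates to the union of the $n$ disjoint unit disks $D_j=\{|z-2j|<1\}$.

\begin{theorem}[Girouard--Polterovich]\label{main}
For each $n\ge2$, the domains \eqref{chain} satisfy
\begin{gather*}
\lim_{\varepsilon\to0+}\sigma_n(\Omega_\varepsilon)\,M(\Omega_\varepsilon)=2\pi n,\\
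\lim_{\varepsilon\to0+}\sigma_n(\Omega_\varepsilon)\,\sigma_{n+1}(\Omega_\varepsilon)\,M(\Omega_\varepsilon)^2=4\pi^2n^2.
\end{gather*}
Thus neither constant in \eqref{hps} can be lowered for any $n\ge1$.
\end{theorem}

In fact we prove the following estimate, which is uniform in $n$:
\begin{equation}\label{twosided}
\frac1{(1+\varepsilon)^2}\le\sigma_n(\Omega_\varepsilon)\le\sigma_{n+1}(\Omega_\varepsilon)\le\frac{\pi}{\pi-4\alpha},
\qquad\alpha=\arccos\frac1{1+\varepsilon}.
\end{equation}
The lower bound is the essential one, since together with \eqref{hps} it already yields the theorem. The upper bound makes the proof independent of \eqref{hps}.

The second theorem of \cite{GP} is the case $n=2$ of the next statement, which was conjectured there for all $n\ge2$ and has since been proved \cite{FS,Vin}. We give a short proof of it as well.

\begin{theorem}\label{strict}
For every bounded simply-connected Lipschitz domain $\Omega$, every density $\rho$ as above and every $n\ge2$, one has $\sigma_n(\Omega)M(\Omega)<2\pi n$.
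\end{theorem}

\subsection{Discussion}
The obstacle in Theorem \ref{main} is that the corners of $\Omega_\varepsilon$ close up into cusps, so the family is not uniformly Lipschitz. The earlier treatments known to us all rely on a spectral convergence argument.

\begin{itemize}
\item[--] In \cite{GP}, the chain is cut into $n$ cells and compared with sloshing problems on the cells. The convergence of the sloshing eigenvalues is then deduced from uniform bounds on extension and trace operators, by the methods of domain perturbation theory.

\smallskip
\item[--] Fraser and Schoen \cite[Theorem 1.1]{FS} prove convergence of the spectrum for manifolds glued along their boundaries by suitable necks. Hong \cite[Theorem 3.2]{Hong} treats overlapping domains in higher dimensions. These results are more general, and their proofs have to exclude concentration of eigenfunctions at the necks.
\end{itemize}

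We keep the cells of \cite{GP}, but solve no eigenvalue problem on them. The limit disks $D_j$ already lie inside $\Omega_\varepsilon$, and each point of $\partial\Omega_\varepsilon$ is joined to one of them by a radial segment of length $\varepsilon$. Integration along these segments, as in the textbook proof of the trace inequality, carries \eqref{disk} over to $\Omega_\varepsilon$. The idea of bounding a Steklov eigenvalue from below by comparison with a disk along rays goes back at least to the work of Kuttler and Sigillito \cite{KS1} on star-shaped domains.

For $n=2$, Theorem \ref{strict} was proved in \cite{GP} by folding measures across hyperbolic geodesics and applying a homotopy argument. Fraser and Schoen \cite{FS} treated all $n$ for smooth metrics, using free boundary minimal disks. Vinokurov \cite{Vin} reached continuous boundaries of finite length by showing that maximizing $L^1$ densities on the circle come from smooth free boundary harmonic maps. We instead examine the case of equality in the argument of \cite{HPS}, and find an eigenfunction with too many nodal domains.

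\subsection{Plan of the paper}
Section \ref{sec:sharp} contains the whole proof of Theorem \ref{main}. Section \ref{sec:strict}, which is independent of it, contains the proof of Theorem \ref{strict}.

\section{Steklov eigenvalues of a chain of disks}\label{sec:sharp}

\subsection{Lower bound}
Put $R=1+\varepsilon$. The lines $\Re z=3,5,\dots,2n-1$ cut $\Omega_\varepsilon$ into disjoint convex open cells $K_j\supset D_j$, $j=1,\dots,n$. They cut $\partial\Omega_\varepsilon$, at its corners, into the corresponding pieces
$$
\Gamma_j=\{2j+Re^{i\theta}\mid\theta\in\Theta_j\},\qquad\Theta_j\subset\R/2\pi\mathbb Z.
$$
By convexity, $2j+re^{i\theta}\in K_j\setminus D_j$ for $\theta\in\Theta_j$ and $1<r<R$; see Figure \ref{fig}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \j in {1,2,3}{
  \filldraw[fill=gray!15] (2*\j,0) circle (1);
  \node at (2*\j,0) {$D_{\j}$};}
\draw[thick] (3,0.663) arc (33.56:326.44:1.2);
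\draw[thick] (5,0.663) arc (33.56:146.44:1.2);
\draw[thick] (3,-0.663) arc (213.56:326.44:1.2);
\draw[thick] (5,-0.663) arc (-146.44:146.44:1.2);
\draw[dashed] (3,-0.663)--(3,0.663);
\draw[dashed] (5,-0.663)--(5,0.663);
\begin{scope}[shift={(4,0)}]
\foreach \t in {40,50,...,140}{
  \draw (\t:1)--(\t:1.2);
  \draw (-\t:1)--(-\t:1.2);}
\end{scope}
\node at (4,1.45) {$\Gamma_2$};
\end{tikzpicture}
\caption{The chain for $n=3$, with the radial segments in $K_2$}
\label{fig}
\end{figure}

\begin{lemma}\label{lower}
$\sigma_n(\Omega_\varepsilon)\ge R^{-2}$.
\end{lemma}

\begin{proof}
Let $u$ be smooth on $\overline{\Omega}_\varepsilon$, and use polar coordinates centered at $2j$. For $\theta\in\Theta_j$, the Cauchy--Schwarz inequality gives
$$
u(R,\theta)^2=\Bigl(u(1,\theta)+\int_1^Ru_r\,dr\Bigr)^2
\le(1+\varepsilon)\Bigl(u(1,\theta)^2+\int_1^Ru_r^2\,dr\Bigr).
$$
Integrate over $\Theta_j$ against $ds=R\,d\theta$. Since $dr\,d\theta\le r\,dr\,d\theta=dz$, we obtain
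\begin{equation}\label{radial}
\int_{\Gamma_j}u^2\,ds\le R^2\Bigl(\int_{\partial D_j}u^2\,ds+\int_{K_j\setminus D_j}|\nabla u|^2\,dz\Bigr).
\end{equation}
By density, this holds for all $u\in H^1(\Omega_\varepsilon)$.

Every $(n+1)$-dimensional subspace of $H^1(\Omega_\varepsilon)$ contains a function $u\ne0$ with mean zero on each of the $n$ circles $\partial D_j$. For this $u$, the right side of \eqref{radial} is at most $R^2\int_{K_j}|\nabla u|^2\,dz$ by \eqref{disk}. Summing over $j$ gives $\|u\|^2\le R^2\E(u)$, and the lemma follows from \eqref{minmax}.
\end{proof}

\subsection{Upper bound}
Recall that $\cos\alpha=1/R$. Since $R<\sqrt2$, we have $4\alpha<\pi$.

\begin{lemma}\label{upper}
$\sigma_{n+1}(\Omega_\varepsilon)\le\pi/(\pi-4\alpha)$.
\end{lemma}

\begin{proof}
Write $z=x+iy$, and let $E$ be the $(n+2)$-dimensional space spanned by
$$
1,\quad x,\quad y,\quad|x-3|,\quad|x-5|,\quad\dots,\quad|x-(2n-1)|.
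$$
On a given cell $K_j$, any $u\in E$ is affine: $u=a+t\cdot(z-2j)$, with $a\in\R$ and $t\in\R^2$. Hence $\int_{K_j}|\nabla u|^2\,dz\le\pi R^2|t|^2$. The set $\Theta=\{|\cos\theta|<1/R\}$ lies in $\Theta_j$, is invariant under $\theta\mapsto\theta+\pi$, and has complement of measure $4\alpha$. Therefore
$$
\int_{\Gamma_j}u^2\,ds\ge\int_\Theta(a+R\,t\cdot e^{i\theta})^2\,d\theta
\ge R^2\int_\Theta(t\cdot e^{i\theta})^2\,d\theta\ge(\pi-4\alpha)R^2|t|^2.
$$
Summing over $j$ gives $(\pi-4\alpha)\E(u)\le\pi\|u\|^2$ on $E$. Now apply \eqref{minmax}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Lemmas \ref{lower} and \ref{upper} give \eqref{twosided}. As $\varepsilon\to0+$ we have $R\to1$ and $\alpha\to0$, so both $\sigma_n(\Omega_\varepsilon)$ and $\sigma_{n+1}(\Omega_\varepsilon)$ tend to $1$. Each of the $n-1$ overlaps hides two arcs of angle $2\alpha$, whence
$$
M(\Omega_\varepsilon)=R\bigl(2\pi n-4(n-1)\alpha\bigr)\longrightarrow2\pi n.
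$$
Both limits in the theorem follow. \qed

\section{The case of equality}\label{sec:strict}

\subsection{Conjugate test functions}
Multiplying $\rho$ by a positive constant does not change $\sigma_nM$, so we assume that $M(\Omega)=2\pi$. We use the variational principle in the form
\begin{equation}\label{rayleigh}
\sigma_n\|u\|^2\le\E(u)\qquad\text{if }\langle u,\phi_k\rangle=0\text{ for }k=0,\dots,n-1.
\end{equation}
If equality holds, then $u$ solves \eqref{weak} with $\sigma=\sigma_n$, and in particular it is harmonic.

We also need a classical fact. A proper holomorphic map between bounded simply-connected plane domains takes each value the same finite number $d\ge1$ of times, and has exactly $d-1$ critical points, both counted with multiplicity. The number $d$ is its degree. (After uniformization, the map is a finite Blaschke product; see \cite{GMR}.)

The test functions in the next proof, and the estimate \eqref{hpschain}, are those of Hersch, Payne and Schiffer \cite{HPS}.

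\begin{lemma}\label{blaschke}
If $\sigma_n\ge n$, then there is a proper holomorphic map $B:\Omega\to\D$ of degree $n$ whose real and imaginary parts are eigenfunctions for $\sigma_n$.
\end{lemma}

\begin{proof}
Parametrize $\partial\Omega$ counterclockwise by arc length and set $m(s)=\int_0^s\rho$. This defines a Lipschitz map $m:\partial\Omega\to\R/2\pi\mathbb Z$ of degree one, which pushes $\rho\,ds$ forward to Lebesgue measure. Let
$$
T=\operatorname{span}\{\cos k\theta,\ \sin k\theta\mid1\le k\le n\}.
$$
For $f\in T$, let $v_f\in H^1(\Omega)\cap C(\overline\Omega)$ be the harmonic extension of $f\circ m$; note that $\langle v_f,1\rangle=0$. Define the real function $u_f$ by requiring that $u_f+iv_f$ be holomorphic and $\langle u_f,1\rangle=0$. Then $|\nabla u_f|=|\nabla v_f|$, so $u_f\in H^1(\Omega)$. By the Cauchy--Riemann equations and Stokes' formula,
\begin{equation}\label{stokes}
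\E(u_f,w)=\int_\Omega dw\wedge dv_f=\langle f'\circ m,w\rangle
\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
(It suffices to check this for smooth $w$. The middle integral depends only on the trace of $v_f$, so there $v_f$ may be replaced by a Lipschitz extension of $f\circ m$.)

Let $T_0$ consist of those $f\in T$ for which both $u_f$ and $v_f$ are orthogonal to $\phi_1,\dots,\phi_{n-1}$. These are $2n-2$ linear conditions, so $\dim T_0\ge2$. Take $0\ne f\in T_0$ and put $A=\E(u_f)=\E(v_f)>0$. Using \eqref{stokes} with $w=u_f$, then Parseval's identity, and then \eqref{rayleigh}, we get
\begin{equation}\label{hpschain}
A\le\|f'\circ m\|\,\|u_f\|\le n\,\|v_f\|\,\|u_f\|\le\frac n{\sigma_n}A\le A.
\end{equation}
Thus equality holds throughout. Equality in the second step forces $f$ to be a combination of $\cos n\theta$ and $\sin n\theta$. Since $\dim T_0\ge2$, both of these functions belong to $T_0$. Equality in the last two steps then shows that $p=v_{\cos n\theta}$ and $q=v_{\sin n\theta}$ are eigenfunctions with eigenvalue $\sigma_n=n$.

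For $f=\sin n\theta$, formula \eqref{stokes} now reads $\E(u_f,w)=n\langle p,w\rangle=\E(p,w)$ for all $w$. Hence $u_f-p$ is constant, and $B=p+iq$ is holomorphic. It is continuous on $\overline\Omega$ and equals $e^{inm}$ on $\partial\Omega$. By the maximum principle and the argument principle, it maps $\Omega$ properly onto $\D$ with degree $n$.
\end{proof}

\subsection{Proof of Theorem \ref{strict}}
Suppose that $n\ge2$ and $\sigma_n\ge n$, and let $B$ be given by Lemma \ref{blaschke}. It has $n-1\ge1$ critical points. Multiply $B$ by a constant of modulus one so that $h=\Im B$ vanishes at one of them. The function $h$ is an eigenfunction for $\sigma_n$.

Each component $U_i$ of $\{h\ne0\}$ is simply connected, by the maximum principle. The map $B$ sends it properly onto the upper or the lower half-disk, with some degree $d_i\ge1$, and $\sum d_i=2n$. Moreover, $U_i$ contains $d_i-1$ critical points of $B$, while at most $n-2$ critical points lie in $\{h\neq0\}$. The number $N$ of components therefore satisfies
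$$
2n-N=\sum_i(d_i-1)\le n-2,\qquad\text{that is,}\qquad N\ge n+2.
$$

This contradicts Courant's nodal domain theorem (see \cite{KS2} for the Steklov case). Since $\rho$ may vanish, we recall the argument. Let $h_i=h$ on $U_i$ and $h_i=0$ elsewhere. These functions lie in $H^1(\Omega)$, and they are pairwise orthogonal for both $\E$ and $\langle\cdot,\cdot\rangle$. Testing the equation \eqref{weak} for $h$ against $h_i$ gives $\E(h_i)=\sigma_n\|h_i\|^2$. Some nonzero combination of $h_1,\dots,h_{n+1}$ is orthogonal to $\phi_0,\dots,\phi_{n-1}$. It gives equality in \eqref{rayleigh}, so it is harmonic. But it vanishes on the open set $U_{n+2}$, which is impossible.

Hence $\sigma_n<n$, that is, $\sigma_n(\Omega)M(\Omega)<2\pi n$. \qed

\end{document}
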